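\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf{1}}

\title{A first passage proof of the Bernstein inequality\\
under strong mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the Bernstein inequality of
Merlev\`ede, Peligrad and Rio (2009) for bounded, geometrically strongly
mixing sequences. It rests on a single recursion for the Laplace transform
of first passage times. The argument yields both versions of their
inequality, with $\log n$ in place of the factors $(\log n)(\log\log n)$
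and $(\log n)^2$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove, in a simple way, a Bernstein
inequality for the partial sums $S_n=X_1+\dots+X_n$ of bounded and weakly
dependent random variables. The proof also sharpens the known bounds.

Dependence is measured by the coefficients of Rosenblatt (1956). With
$\mathcal M_j=\sigma(X_i,\,i\le j)$ and $\mathcal G_j=\sigma(X_i,\,i\ge j)$,
they are
\[
\alpha(k)=\sup\bigl\{|\Prob(A\cap B)-\Prob(A)\Prob(B)| :
j\ge1,\ A\in\mathcal M_j,\ B\in\mathcal G_{j+k}\bigr\}.
\]
We assume throughout that, for some $c>0$,
\begin{equation}\label{mix}
\alpha(k)\le \exp(-2ck)\qquad\text{for all }k\ge1 .
\end{equation}
Stationarity is not needed.

Deviation bounds for weakly dependent sums include the Fuk--Nagaev
inequality of Rio (2000), the cumulant method of Doukhan and Neumann (2007),
and the subexponential bounds of Merlev\`ede, Peligrad and Rio (2011). For
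bounded variables satisfying \eqref{mix}, the reference result is due to
Merlev\`ede, Peligrad and Rio (2009), cited below as MPR. Their Theorem~1
is a Bernstein inequality whose linear term carries the factor
$(\log n)(\log\log n)$. Their Theorem~2 has a more precise variance term
and the factor $(\log n)^2$; it is still used in this form by Dedecker,
Kroll, Merlev\`ede and Wendler (2026). For geometrically ergodic Markov
chains, regeneration gives the factor $\log n$, see Adamczak (2008) and
Lema\'nczyk (2018).

The proof in MPR starts with a blocking argument and then factorizes the
Laplace transform over a Cantor-like set. The holes of this set are glued
together, the construction is repeated on them, and the resulting estimates
are aggregated. We know of no simpler proof in the literature.

Here we cut the path at the time when it first reaches a given level. In
order to rise by $2y+g$ with steps bounded by $1$, it must rise by $y$
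twice, with a pause of about $g$ steps in between. Hence the Laplace
transform $\varphi(y)$ of the time needed to rise by $y$ satisfies
\[
\varphi(2y+g)\le\varphi(y)^2+n\alpha(g).
\]
Chebyshev's inequality provides a starting value, and iteration gives the
result.

Restarting a sum at a first passage time is a classical device. It
underlies the inequalities of Ottaviani and of Hoffmann-J{\o}rgensen
(1974), and the probabilistic form of the John--Nirenberg inequality (see
L\^e, 2022). Versions for mixing sequences appear in Peligrad (1985) and
B\"ucher (2015), among others, and the second half of Lemma~\ref{step}
below is an Ottaviani argument of this kind. From MPR we keep the idea of
gaps that cost the same amount at each dyadic scale. What we add is the
recursion for $\varphi$ under strong mixing and its use to obtain the
Bernstein inequality.

\section{Results}

As in MPR, put
\begin{equation}\label{defv}
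v^2=\sup_{i\ge1}\Bigl(\Var(X_i)+2\sum_{j>i}|\Cov(X_i,X_j)|\Bigr).
\end{equation}

\begin{theorem}\label{main}
Let $(X_j)_{j\ge1}$ be centered real random variables satisfying
\eqref{mix}, with $\|X_j\|_\infty\le M$ for all $j$ and some $M>0$. Put
$K=10^4\lceil 1/c\rceil^2$. Then, for $n\ge2$ and $0<t\le 1/(KM\log n)$,
\begin{equation}\label{laplace}
\log\E\exp(tS_n)\le 10^4\,t^2(nv^2+M^2).
\end{equation}
Consequently, for $n\ge2$ and $x\ge0$,
\begin{equation}\label{tail}
\Prob(S_n\ge x)\le
\exp\Bigl(-\frac{x^2}{4\cdot10^4(nv^2+M^2)+2KMx\log n}\Bigr).
\end{equation}
\end{theorem}

Theorems 1 and 2 of MPR are, respectively, cases (a) and (b) of the next
statement.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, consider either of the cases
\begin{itemize}
\item[(a)] $n\ge4$, \ $V_n=nM^2$, \ $b_n=(\log n)(\log\log n)$;
\item[(b)] $n\ge2$, \ $V_n=nv^2+M^2$, \ $b_n=(\log n)^2$.
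\end{itemize}
There are positive constants $C_1,C_2,C_3$, depending only on $c$, such
that for $0<t<1/(C_1Mb_n)$ and $x\ge0$,
\[
\log\E\exp(tS_n)\le\frac{C_2t^2V_n}{1-C_1tMb_n},
\qquad
\Prob(|S_n|\ge x)\le2\exp\Bigl(-\frac{C_3x^2}{V_n+Mxb_n}\Bigr).
\]
\end{corollary}

\section{Discussion and Examples}

\textbf{1.} The two-sided bounds (2.1) and (2.3) of MPR are printed without
the factor $2$. This is a harmless slip, but some factor is necessary: for
independent random signs, $\Prob(|S_5|\ge1)=1$. The one-sided bound
\eqref{tail} needs no such factor. In Corollary \ref{cor} it can be
removed, by halving $C_3$, as soon as $C_3x^2/(V_n+Mxb_n)\ge2\log2$.

\medskip
\noindent\textbf{2.} The range of $t$ in \eqref{laplace} has the best
possible order in $n$, as an adaptation of an example of Adamczak (2008)
shows. Let $\ell\ge1$ be an integer, $p=e^{-2c\ell}$, $N=\lceil1/p\rceil$
and $n=\ell N$. Let $\xi_1,\xi_2,\dots$ be independent, equal to $1$ and to
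$-1$ with probability $p/2$ each and to $0$ otherwise. Set
$X_i=\xi_{\lceil i/\ell\rceil}$ and $M=1$.

The fields $\mathcal M_j$ and $\mathcal G_{j+k}$ are independent unless
they share one variable $\xi_r$, which forces $k<\ell$. In that case they
are conditionally independent given $\xi_r$, and every $[0,1]$-valued
function of $\xi_r$ has variance at most $p$. Thus $\alpha(k)\le p$ for
$k<\ell$, and \eqref{mix} holds. Also $v^2\le2\ell p$. For fixed $u>0$ and
$t=u/\ell$ we get $t^2(nv^2+1)\le5u^2$, whereas
\[
\log\E\exp(tS_n)=N\log\bigl(1+p(\cosh u-1)\bigr)\to\cosh u-1
\quad\text{as }\ell\to\infty .
\]
Since $\log n\sim2c\ell$ and $u$ is arbitrary, $\log n$ cannot be replaced
by $o(\log n)$ in the range of \eqref{laplace}, whatever the constants. We
make no optimality claim for the weaker bound with $nM^2$ in place of
$nv^2+M^2$.

\medskip
\noindent\textbf{3.} We apply the mixing condition to first passage events.
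MPR observe that their proof only needs covariance bounds for monotone
functions of sums; our proof does not give that extension. We do not
revisit their moderate deviation theorems, and we have not optimized the
constants.

\section{Proofs}

We begin with the variances. Expanding the square gives
\begin{equation}\label{var}
\Var(S_l-S_k)\le(l-k)v^2\qquad(0\le k\le l),
\end{equation}
where $S_0=0$. Lemma \ref{cov} of the Appendix, applied to the variables
$(X_i+M)/(2M)$, gives $|\Cov(X_i,X_j)|\le4M^2\alpha(j-i)$ for $j>i$. Hence
\begin{equation}\label{vM}
v^2\le M^2\Bigl(1+8\sum_{k\ge1}e^{-2ck}\Bigr)\le(1+4/c)M^2 .
\end{equation}

In proving \eqref{laplace} we may assume that $M=1$, by scaling, and that
$v>0$, since otherwise $S_n=0$. We fix $n\ge2$ and replace $X_i$ by $0$ for
$i>n$. This preserves \eqref{mix}, and \eqref{var} with the same $v$.

\subsection{Preliminary lemmas}

Let $\lambda>0$. For an integer $a\ge0$ and a real $y>0$, define
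\[
T_a(y)=\inf\{k\ge1:S_{a+k}-S_a\ge y\},
\qquad
\varphi(y)=\sup_{a\ge0}\E\, e^{-\lambda T_a(y)},
\]
with $\inf\emptyset=\infty$ and $e^{-\infty}=0$. The time $T_a(y)$ takes
its values in $\{1,\dots,n\}\cup\{\infty\}$ and is
$\mathcal G_{a+1}$-measurable, and $\{T_a(y)=k\}\in\mathcal M_{a+k}$. The
function $\varphi$ is nonincreasing and vanishes for $y>n$.

\begin{lemma}\label{step}
For every $y>0$ and every integer $g\ge1$,
\begin{align}
\varphi(2y+g)&\le\varphi(y)^2+n\alpha(g),\label{square}\\
\varphi(2y+g)&\le\frac{2v^2}{\lambda y^2}+n\alpha(g).\label{start}
\end{align}
\end{lemma}

\begin{proof}
Fix $a\ge0$ and write $T=T_a(2y+g)$ and $a_k=a+k+g-1$.

On the event $\{T_a(y)=k\}$ we have $S_j-S_a<y$ for $a\le j<a+k$, and
therefore $S_j-S_a<y+g$ for $a\le j\le a_k$. To reach the level $2y+g$, the
path must still rise by $y$ after time $a_k$. So $T\ge k+T_{a_k}(y)$ on
this event, while $T=\infty$ if $T_a(y)=\infty$. As $T_{a_k}(y)$ is
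$\mathcal G_{a+k+g}$-measurable, Lemma \ref{cov} gives
\begin{align*}
\E\, e^{-\lambda T}
&\le\sum_{k=1}^n e^{-\lambda k}\,
\E\bigl(\ind_{\{T_a(y)=k\}}\,e^{-\lambda T_{a_k}(y)}\bigr)\\
&\le\sum_{k=1}^n e^{-\lambda k}
\bigl(\Prob(T_a(y)=k)\,\varphi(y)+\alpha(g)\bigr)
\le\varphi(y)^2+n\alpha(g).
\end{align*}
This proves \eqref{square}.

Now let $1\le k\le m$ be integers, and let $D_k$ be the sum of the $X_i$
with $a_k<i\le a+m$, an empty sum being $0$. It is
$\mathcal G_{a+k+g}$-measurable. On $\{T=k\}$ we have
$S_{a+m}-S_a\ge2y+D_k$, because at most $g-1$ terms lie between time $a+k$
and the terms of $D_k$. Hence on this event $S_{a+m}-S_a\ge y$ or
$D_k\le-y$. By \eqref{var} and Chebyshev's inequality, each of these two
events has probability at most $mv^2/y^2$. Therefore
\[
\Prob(T\le m)
\le\frac{mv^2}{y^2}+\sum_{k=1}^{m\wedge n}\Prob(T=k,\ D_k\le-y)
\le\frac{2mv^2}{y^2}+n\alpha(g).
\]
The bound extends to real $m>0$ by taking integer parts. Inserting it in
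$\E\, e^{-\lambda T}=\int_0^\infty\lambda e^{-\lambda m}\,\Prob(T\le m)\,dm$
gives \eqref{start}.
\end{proof}

\begin{lemma}\label{iter}
Let $0<\varepsilon\le1/2$, $\kappa=\lceil1/c\rceil$ and
$L=\lceil\log_2(n/\varepsilon)\rceil$. If $y\ge2\kappa L$ and $x\ge4y$,
then
\[
\Prob\Bigl(\max_{k\le n}S_k\ge x\Bigr)
\le\varepsilon\exp\Bigl(\frac{30\,nv^2}{\varepsilon y^2}-\frac{x}{4y}\Bigr).
\]
\end{lemma}

\begin{proof}
Take $\lambda=30v^2/(\varepsilon y^2)$, and define
\[
g_j=\kappa(L+2^j),\qquad y_0=y,\qquad y_{j+1}=2y_j+g_j\qquad(j\ge0).
\]
Since $e^{-2L}\le(\varepsilon/n)^2$, condition \eqref{mix} gives
$n\alpha(g_j)\le(\varepsilon/2)\exp(-2^{j+1})$. It follows that
\[
\varphi(y_j)\le\varepsilon\exp(-2^j)\qquad(j\ge1).
\]
Indeed, the case $j=1$ comes from \eqref{start}, because
$2v^2/(\lambda y^2)=\varepsilon/15\le(\varepsilon/2)e^{-2}$. The passage
from $j$ to $j+1$ comes from \eqref{square}, because
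$\varepsilon^2\le\varepsilon/2$.

For $1\le j\le L$,
\[
2^{-j}y_j=y+\sum_{i=0}^{j-1}2^{-i-1}g_i\le y+\kappa L+\kappa j/2\le2y ,
\]
and so $\varphi(2^{j+1}y)\le\varepsilon\exp(-2^j)$. This also holds for
$j>L$, since then $2^{j+1}y>n$ and the left side is $0$. Choosing $j\ge1$
with $2^{j+1}y\le x<2^{j+2}y$, we obtain
$\varphi(x)\le\varepsilon\exp(-x/(4y))$. By Markov's inequality, the
probability in the statement is
$\Prob(T_0(x)\le n)\le e^{\lambda n}\varphi(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $0<t\le1/(K\log n)$, where $K=10^4\kappa^2$. We use Lemma \ref{iter}
with
\[
y=\frac1{8t},\qquad \varepsilon=\frac{w}{1+2w},
\qquad\text{where } w=2000\,t^2(nv^2+1).
\]
To check its hypothesis, note that $1/\varepsilon=2+1/w\le t^{-2}$. Thus
$L\le\log_2(2n/t^2)\le3(\log n+t^{-1/2})$, and
\[
2\kappa L/y\le48\kappa\,(t\log n+\sqrt t\,)
\le48\bigl(10^{-4}+10^{-2}(\log2)^{-1/2}\bigr)<1 .
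\]
Since $30nv^2/(\varepsilon y^2)\le w/\varepsilon=1+2w$ and
$\varepsilon\le w$, the lemma with $x=u/t$ gives
\[
\Prob(tS_n\ge u)\le w\,e^{1+2w-2u}\qquad(u\ge1).
\]
Therefore
\[
\E\bigl(e^{tS_n}\ind_{\{tS_n\ge1\}}\bigr)
=e\,\Prob(tS_n\ge1)+\int_1^\infty e^u\,\Prob(tS_n\ge u)\,du\le2we^{2w}.
\]
For every real $u$ we have $e^u\le1+u+u^2+e^u\ind_{\{u\ge1\}}$. As
$\E S_n=0$ and $t^2\E S_n^2\le w$, we conclude that
\[
\E\, e^{tS_n}\le1+w+2we^{2w}\le(1+3w)e^{2w}\le e^{5w},
\]
which is \eqref{laplace}.

For \eqref{tail}, return to a general $M$ and let $x>0$. Put
$V=10^4(nv^2+M^2)$, $B=KM\log n$ and $t=x/(2V+Bx)$. Then $t\le1/B$ and
$Vt\le x/2$, so $\Prob(S_n\ge x)\le\exp(Vt^2-tx)\le\exp(-tx/2)$. \qed

\subsection{Proof of Corollary \ref{cor}}

In both cases $\log n\le4b_n$ and, by \eqref{vM},
$nv^2+M^2\le(2+4/c)V_n$. Apply Theorem \ref{main} to $(X_j)$ and to
$(-X_j)$, and take $C_1=4K$, $C_2=10^4(2+4/c)$ and
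$C_3=1/\max(4C_2,2C_1)$. \qed

\section{Appendix}

For completeness we prove the standard covariance inequality used above
(see Ibragimov, 1962).

\begin{lemma}\label{cov}
If $U$ is $\mathcal M_j$-measurable, $Z$ is $\mathcal G_{j+k}$-measurable,
and both take their values in $[0,1]$, then $|\Cov(U,Z)|\le\alpha(k)$.
\end{lemma}

\begin{proof}
We have
$\Cov(U,Z)=\int_0^1\!\int_0^1\Cov(\ind_{\{U>r\}},\ind_{\{Z>s\}})\,dr\,ds$,
and the integrand is at most $\alpha(k)$ in absolute value.
\end{proof}

\end{document}
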